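\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,tikz}
\numberwithin{equation}{section}
\newtheorem{THM}{Theorem}[section]
\newtheorem{COR}[THM]{Corollary}
\newtheorem{EXA}[THM]{Example}
\newtheorem{LEM}[THM]{Lemma}
\newtheorem{PRP}[THM]{Proposition}
\newtheorem{DEF}[THM]{Definition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mE}{\mathbb{E}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\lra}{\leftrightarrow}
\newcommand{\eps}{\varepsilon}
\newcommand{\Out}{\mathsf{Out}}
\newcommand{\In}{\mathsf{In}}
\renewcommand{\labelenumi}{(\alph{enumi})}

\title{Strongly connected clusters in randomly directed lattices.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study random directed graphs in which each edge of $\Z^2$ may be open both ways, one way, or not at all, with no direction preferred. The set of points that can be reached from the origin has the law of a bond percolation cluster. Simulations indicate that the strongly connected cluster of the origin has critical exponents different from those of percolation. We prove that this is so for every positive density of one-way edges. When opposite arrows are independent, we show that the probability of an infinite strongly connected cluster at the origin lies, up to constants, between the powers $2-\eps$ and $1+\eps$ of the percolation probability. The proof rests on a duality between one-way barriers and oriented paths. We also prove that strong connectivity has a strictly larger threshold than percolation on every transitive graph with $p_c<p_{2\to2}$. This confirms a conjecture of Liu, Rolla and Shi for, among others, all nonamenable Gromov hyperbolic transitive graphs.
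\end{abstract}

\section{Introduction}
\label{sec:intro}
A walker on a directed graph may be able to reach a point and yet be unable to return. The points to which a round trip is possible form the strongly connected, or communicating, cluster. We study the size of this cluster near the critical point, in random graphs that have no preferred direction. Our main result is that on $\Z^2$ it does not have the critical exponents of percolation.

Let $G$ be a connected, locally finite graph with a distinguished vertex $o$. Except in Section \ref{sec:nonamenable}, $G=\Z^2$. Each edge $\{x,y\}$ carries two {\em arrows}, $(x,y)$ and $(y,x)$. An {\em environment} $\omega$ declares each arrow $f$ to be open ($\omega(f)=1$) or closed ($\omega(f)=0$). Fix $p\in(0,1)$ and $\max(0,2p-1)\le\rho\le p$. Under the measure $\nu=\nu_{p,\rho}$, distinct edges are independent, each arrow is open with probability $p$, and the two arrows of an edge are both open with probability $\rho$. An edge is therefore one-way with probability $2(p-\rho)$. These are the isotropic resistor-diode networks of Redner \cite{Red}; see also Grimmett \cite{G01}. Three cases deserve to be singled out.

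\begin{EXA}
\label{exa:tied}
$\rho=p$: the two arrows of an edge always agree, and we call the edge {\em tied}. This is bond percolation.
\end{EXA}
\begin{EXA}
\label{exa:indep}
$\rho=p^2$: all arrows are independent. This is the bidirected percolation of \cite{LRS}. On $\Z^d$ it is an i.i.d.~degenerate random environment in the sense of Holmes and Salisbury \cite{HS}.
\end{EXA}
\begin{EXA}
\label{exa:orient}
$p=\frac12$ and $\rho=0$: each edge is oriented by a fair coin.
\end{EXA}

Our notation for clusters is that of \cite{HS}.
\begin{DEF}
Write $x\to y$ if some path of open arrows leads from $x$ to $y$, and $x\lra y$ if both $x\to y$ and $y\to x$. The {\em forward}, {\em backward} and {\em communicating} clusters of $x$ are
\[\mc{C}_x=\{y:x\to y\},\qquad \mc{B}_x=\{y:y\to x\},\qquad \mc{M}_x=\mc{C}_x\cap\mc{B}_x.\]
\end{DEF}
Distances in the plane are measured in the supremum norm. Let $\Lambda_n=[-n,n]^2$, $\Out_n=\{o\to\partial\Lambda_n\}$ and $\In_n=\{\partial\Lambda_n\to o\}$. The quantities to be compared are
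\begin{align*}
\theta_+&=\nu(|\mc{C}_o|=\infty),& \chi_+&=\mE|\mc{C}_o|,& \tau_+(x)&=\nu(o\to x),& \pi_+(n)&=\nu(\Out_n),\\
\theta&=\nu(|\mc{M}_o|=\infty),& \chi&=\mE|\mc{M}_o|,& \tau(x)&=\nu(o\lra x),& \pi(n)&=\nu(\Out_n\cap\In_n).
\end{align*}

Those in the first row do not depend on $\rho$ (see McDiarmid \cite{McD}, Grimmett \cite{G01} or Linusson \cite{Lin}), so they are the familiar quantities of bond percolation. Much less is known about the second row. For Example \ref{exa:indep}, Liu, Rolla and Shi \cite{LRS} prove that $\theta$ and $\theta_+$ have the same threshold on every amenable transitive graph. On $\Z^2$ that threshold is $\frac12$. However, de Noronha et al.~\cite{Nor} found by simulation that the exponents of $\mc{M}_o$ differ from those of percolation. Newman, Grassberger and Ziff \cite{NGZ} reached the same conclusion from high-precision simulations on the square lattice, and Wang and Li \cite{WL} have simulated other dimensions.

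The only rigorous result of this kind that we know of is in \cite{LRS}: on $\Z^d$ with $d$ large, $\chi$ is finite at the critical point, although $\chi_+$ is not. On $\Z^2$ both are infinite, and we know of no earlier bounds for Example \ref{exa:indep} that improve on the powers in
\begin{equation}
\label{trivial}
\theta_+^2\le\theta\le\theta_+,\qquad \tau_+(x)^2\le\tau(x)\le\tau_+(x).
\end{equation}
These follow from Harris' inequality and from $\mc{M}_o\subset\mc{C}_o$. They leave open the possibility that one-way edges average out, so that long connections are effectively two-way.

\subsection{Main results}
Our approach has two parallels in \cite{HS}. There, a barrier that cannot be passed in one direction is identified with an oriented path in a dual percolation model, and communicating clusters are built from open cycles. We use similar devices at the critical point. The main step is to show that, at all large scales, a dual path which blocks one direction can be crossed by an open path going the other way (Proposition \ref{prp:oneway}). Such a barrier around the origin cuts off $\mc{M}_o$ without cutting off $\mc{C}_o$.

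We combine this with a monotonicity in $\rho$, proved by McDiarmid's method of changing one edge at a time \cite{McD}. It lets us tie every edge except the few that we need, so that the estimates of ordinary percolation apply. Strict inequalities between arm exponents of ordinary percolation are due to Beffara and Nolin \cite{BN} and to Radhakrishnan and Tassion \cite{RT}. Like \cite{RT}, our lower bound interpolates between two independent environments and two equal ones.

The results are as follows, with $\eps>0$ an absolute constant.
\begin{enumerate}
\item On $\Z^2$, if $p-\rho$ is bounded away from $0$ then
\[\theta\le C\theta_+^{1+\eps}\ \ (p\downarrow\tfrac12),\qquad \tau(x)\le C\tau_+(x)^{1+\eps}\ \ (p=\tfrac12),\qquad \chi\le C\chi_+^{1-\eps}\ \ (p\uparrow\tfrac12).\]
So none of the three has the exponent of its percolation counterpart (see Theorem \ref{thm:upper} and Corollary \ref{cor:exponents}).
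\item On $\Z^2$, if $\rho\ge p^2$ then $\theta\ge c\,\theta_+^{2-\eps}$ and $\tau(x)\ge c\,\tau_+(x)^{2-\eps}$ in the same regimes. For Example \ref{exa:indep}, every inequality in \eqref{trivial} is thus off by a power (see Theorem \ref{thm:lower} and Corollary \ref{cor:exponents}).
\item It is conjectured in \cite{LRS} that $\theta$ has a strictly larger threshold than $\theta_+$ on every nonamenable transitive graph. We prove this under the $L^2$ boundedness condition $p_c<p_{2\to2}$ (see Theorem \ref{thm:nonamenable}). We do not prove it without that condition.
\end{enumerate}

\section{The forward and backward clusters $\mc{C}_x$ and $\mc{B}_x$}
\label{sec:CB}
We begin with the way in which one or two connections depend on $\rho$. A {\em connection event} is an event of the form ``some open path leads from $S$ to $T$ using only edges of $F$'', where $S,T$ are sets of vertices and $F$ is a finite set of edges.

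\begin{LEM}
\label{lem:oneedge}
Fix the states of all arrows except the two on an edge $e$. Then the indicator of a connection event is either constant, or equal to $\omega(f)$ for one of the arrows $f$ of $e$.
\end{LEM}
\begin{proof}
We may assume that $e\in F$, and that the event fails when both arrows of $e$ are closed. Working in $F\setminus\{e\}$, let $U$ be the set of vertices that can be reached from $S$, and $V$ the set from which $T$ can be reached. These sets are disjoint. The event occurs exactly when $e$ has an open arrow from $U$ to $V$, and at most one arrow of $e$ points from $U$ to $V$.
\end{proof}

It will be useful to evaluate two events in different environments. A {\em pair law} is a law for two environments $(\omega,\omega')$ under which distinct edges are independent, and each $\omega(f)$ and each $\omega'(f)$ has mean $p$. The case $\omega=\omega'$ includes $\nu_{p,\rho}$, and its variants in which $\rho$ depends on the edge.

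\begin{LEM}
\label{lem:compare}
Let $P,\tilde P$ be pair laws, and let $A,A'$ be connection events.
\begin{enumerate}
\item $P(\omega\in A)=\tilde P(\omega\in A)$.
\item Suppose that $P(\omega(f)=\omega'(f')=1)\le\tilde P(\omega(f)=\omega'(f')=1)$ whenever $f,f'$ are equal or opposite arrows. Then $P(\omega\in A,\,\omega'\in A')\le\tilde P(\omega\in A,\,\omega'\in A')$.
\end{enumerate}
Both statements also hold conditionally on the states of any set of edges on which the two laws agree.
\end{LEM}
\begin{proof}
Only finitely many edges matter, so we may assume that the laws differ at a single edge $e$. Condition on all the other edges. By Lemma \ref{lem:oneedge}, the probability in (a) is now $0$, $1$ or $p$. The probability in (b) is one of these three numbers, or else is the probability that $\omega(f)=\omega'(f')=1$ for two particular arrows of $e$. Which case occurs does not depend on the law at $e$.
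\end{proof}

Part (a) is the known fact quoted in the introduction. Letting $F$ increase to the whole graph gives the following.
\begin{COR}
\label{cor:monotone}
For fixed $p$, the quantities $\pi(n)$, $\tau(x)$ and $\chi$ are non-decreasing in $\rho$.
\end{COR}

Call a law for $\omega$ {\em associated} if edges are independent and each edge $e$ has parameters $(p,\rho_e)$ with $\rho_e\ge p^2$. Two bits with non-negative covariance satisfy the Harris--FKG inequality, and this property is preserved under products. So increasing events are positively correlated under an associated law. We need the usual extension to mixed events (cf.~\cite{K87}).

\begin{LEM}
\label{lem:FKG}
Let $P$ be associated, let $U,U'$ be increasing events, and let $D,D'$ be decreasing events. Suppose that $U'$ and $D'$ are determined by disjoint sets of edges $E_1$ and $E_2$, that $U$ does not depend on $E_2$, and that $D$ does not depend on $E_1$. Then
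\[P(U\cap D\cap U'\cap D')\ge P(U\cap D)P(U')P(D').\]
\end{LEM}
\begin{proof}
Condition on the edges outside $E_1\cup E_2$. Then $U,U'$ depend only on $E_1$, and $D,D'$ only on $E_2$. Apply the Harris--FKG inequality to each pair, multiply, and average.
\end{proof}

\subsection{Percolation}
\label{sec:perc}
From here to the end of Section \ref{sec:M} we take $p\in[\frac14,\frac34]$, and constants do not depend on $p$. Let $L=L(p)$ be the characteristic length of bond percolation on $\Z^2$. This is the smallest size of a square whose crossing probability lies outside $[\delta,1-\delta]$, for a small fixed $\delta$. It is finite for $p\ne\frac12$, it diverges as $p\to\frac12$, and $L(\frac12)=\infty$.

Rectangles have integer corners, and we identify a rectangle with the set of edges it contains. The {\em cross} $X(z,m)$ consists of the horizontal bar $z+[-2m,2m]\times[-m,m]$ and the vertical bar $z+[-m,m]\times[-2m,2m]$. The four short sides of the bars are its {\em ends}.

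We use the following standard facts about bond percolation. See Kesten \cite{K87}, and the account in Nolin \cite[\S\S3--7 and \S8.1]{Nol}.
\begin{itemize}
\item[(P1)] A rectangle of aspect ratio at most $k$, whose shorter side is at most $L$, is crossed in either given direction with probability between $c(k)>0$ and $1-c(k)$.
\item[(P2)] There are $c,\eta>0$ and $m_0$ with the following property. Let $m\ge m_0$, $100m\le n\le L/4$ and $z\in\Lambda_{n/2}\cap\Z^2$. With probability at least $c(m/n)^{2-\eta}$, each end of $X(z,m)$ is joined to the corresponding end of $X(o,n)$ by an arm that uses no edge of $z+\Lambda_{2m}$. The left and right arms are open paths in the horizontal bar of $X(o,n)$, and the other two are closed dual paths in its vertical bar. Inside $z+\Lambda_{4m}$, the open arms stay within distance $m$ of the horizontal line through $z$, and the dual arms within distance $m$ of the vertical line through $z$.
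\item[(P3)] For $n\le L$ we have $\pi_+(n)\ge c/n$ and $\pi_+(2n)\ge c\,\pi_+(n)$. At $p=\frac12$, $\tau_+(x)\asymp\pi_+(\|x\|)^2$. For $p<\frac12$, $\chi_+\le CL^2$. For $p>\frac12$, $\theta_+\asymp\pi_+(L)$, and a rectangle of bounded aspect ratio and shorter side $\ell$ is crossed with probability at least $\max(c,1-Ce^{-c\ell/L})$.
\end{itemize}
Statement (P2) combines two results. The first is the bound $c(m/n)^{2-\eta}$ for four alternating arms, which follows from Reimer's inequality and the fact that the five-arm exponent is $2$ \cite{KSZ,Nol}. The second is Kesten's separation theorem, by which the arms can be steered into prescribed corridors at both ends at the cost of a constant factor.

\section{Blocking paths and one-way crossings}
\label{sec:blocking}
The blocking functions of \cite{HS} are graphs over a coordinate axis. We need barriers of arbitrary shape, for which the appropriate duality goes back to \cite{Red,G01}.

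\begin{DEF}
An arrow of the dual lattice is {\em blocking} if the arrow of $\Z^2$ that crosses it from its left to its right is closed. A {\em blocking path} is a directed dual path made of blocking arrows.
\end{DEF}

A dual crossing of a rectangle from bottom to top starts half a unit below the rectangle and finishes half a unit above it.

\begin{LEM}
\label{lem:dual}
\begin{enumerate}
\item A rectangle has no open crossing from left to right if and only if it has a blocking crossing from bottom to top. The same holds after any rotation of the lattice.
\item Let $\gamma$ be a blocking path, not necessarily self-avoiding, that ends where it starts. The winding number of $\gamma$ about $x$ is non-decreasing as $x$ moves along an open path.
\end{enumerate}
\end{LEM}
\begin{proof}
(a) An open crossing would have to pass from the left of a blocking crossing to its right, which is impossible. If there is no open crossing, let $U$ be the set of vertices reachable within the rectangle from its left side. Direct the dual edges that separate $U$ from the rest of the rectangle so that $U$ is on their left. They are blocking, and form a flow of net value $1$ from bottom to top, so they contain a crossing.

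(b) If the winding number drops from $x$ to a neighbour $y$, then $\gamma$ crosses $\{x,y\}$ at least once with $x$ on its left. So $(x,y)$ is closed.
\end{proof}

To join directed paths to one another we use cycles, since a cycle can be entered and left anywhere. Fix an integer $w\ge1$, and let $I$ be a horizontal or vertical segment with endpoints in $\Z^2$. An open [resp.~blocking] {\em $w$-loop} around $I$ is a simple open [resp.~blocking] cycle that surrounds $I$, all of whose points are at distance between $w$ and $2w$ from $I$. A {\em skeleton} is a connected finite union of such segments, each longer than $4w$, in which any two segments that intersect are perpendicular. An open [resp.~blocking] {\em wire} on a skeleton consists of an open [resp.~blocking] $w$-loop around each segment.

\begin{LEM}
\label{lem:wire}
\begin{enumerate}
\item A $w$-loop around $I$ is met by every path in the same lattice that has a point at distance less than $w$ from $I$ and a point at distance more than $2w$ from $I$.
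\item Every vertex of a wire can be reached from every other by following arrows of the wire.
\item Suppose that the law is associated and $w\le L$. A skeleton with at most $k$ segments, each of length at most $kw$, carries an open wire with probability at least $c(k)>0$. The same holds for blocking wires.
\end{enumerate}
\end{LEM}
\begin{proof}
In (a), the first point is inside the loop and the second is outside.

For (b), consider the loops around two intersecting segments. Their interiors intersect. Neither interior contains the other, since each segment has a point at distance more than $2w$ from the other segment. So the loops share a vertex, and (b) follows because the skeleton is connected.

For (c), cover the frame available to a loop by four rectangles of width $w$. Ask for an open crossing along each of them, directed counterclockwise. By Lemma \ref{lem:compare}(a), (P1) and association, all these crossings exist with probability at least $c(k)$. The final part of each crossing meets the initial part of the next in a corner square. This gives a closed open path that winds once around $I$, and such a path contains a loop. The blocking case is the same, by Lemma \ref{lem:dual}(a).
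\end{proof}

Let $\mc{O}(z,m)$ be the event that the horizontal bar of $X(z,m)$ has an open crossing from left to right, while the vertical bar has no open crossing from right to left. The second condition says that the vertical bar has a blocking crossing from top to bottom. Set $q(m)=\nu(\mc{O}(o,m))$. In Example \ref{exa:tied} we have $q(m)=0$. The next result shows that any positive density of one-way edges makes $q(m)$ of order one on large scales.

\begin{PRP}
\label{prp:oneway}
There are absolute constants $m_0\in10\mathbb{N}$, $M\in\mathbb{N}$ with $M\ge100$, and $c_0>0$ such that the following holds with $m_k=m_0M^k$. For each $\kappa>0$ there is a $k_0$ such that
\[q(m_k)\ge c_0\qquad\text{whenever } p^2\le\rho\le p-\kappa,\quad k\ge k_0,\quad m_k\le L/4.\]
\end{PRP}
\begin{proof}
Take $m_0$ as in (P2), increased to a multiple of $10$. Let $m\ge m_0$ be a multiple of $10$, let $n=Mm\le L/4$, and let $z\in\Lambda_{n/2}\cap\Z^2$. We first show that
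\begin{equation}
\label{extend}
\nu\big(\mc{O}(o,n)\cap\mc{O}(z,m)\big)\ge cM^{\eta-2}q(m),
\end{equation}
where $c$ does not depend on $M$.

Let $\tilde\nu$ be obtained from $\nu$ by tying all edges outside $z+\Lambda_{2m}$. Condition on the edges of this box, which determine $\mc{O}(z,m)$. The event $\mc{O}(o,n)$ has the form $A\setminus A'$ for two connection events. By Lemma \ref{lem:compare}, tying edges leaves the probability of $A$ unchanged, and cannot lower that of $A\cap A'$. It therefore suffices to prove \eqref{extend} for $\tilde\nu$.

Under $\tilde\nu$ the edges outside the box form ordinary percolation. So the four arms of (P2) exist with probability at least $cM^{\eta-2}$, independently of $\mc{O}(z,m)$, and each arm can be followed in either direction. With $w=m/10$, ask also for open $w$-loops around the left and right ends of $X(z,m)$, and blocking $w$-loops around its top and bottom ends. The edges available to the open loops are disjoint from those available to the blocking loops, the dual arms and the vertical bar of $X(z,m)$. The corresponding statement holds for the blocking loops. By Lemmas \ref{lem:FKG} and \ref{lem:wire}(c), the four loops cost only a constant factor.

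Suppose that all these events occur. Follow the left arm inwards to the left loop, and that loop to the initial part of the small open crossing. Follow this crossing to the right loop, and leave by the right arm. This is an open crossing of the horizontal bar of $X(o,n)$ from left to right. In the same way we obtain a blocking crossing of its vertical bar from top to bottom. This proves \eqref{extend}.

Now let $Z=(5m\Z)^2\cap\Lambda_{n/2}$, so that $(M/10)^2\le|Z|\le M^2$. The events $\mc{O}(z,m)$, $z\in Z$, are independent. Select each $z\in Z$ with probability $u$, independently of everything else. Let $E_z$ be the event that $z$ is selected and $\mc{O}(o,n)\cap\mc{O}(z,m)$ occurs. For $z\ne z'$ the probability of $E_z\cap E_{z'}$ is at most $(uq(m))^2$. Each $E_z$ implies $\mc{O}(o,n)$, so Bonferroni's inequality and \eqref{extend} give
\[q(Mm)\ge c'M^{\eta}\,uq(m)-M^4\big(uq(m)\big)^2.\]
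Fix $M$ with $c'M^\eta\ge3$, and choose $u$ so that $uq(m)=\min(q(m),M^{-4})$. Then
\[q(Mm)\ge2\min\big(q(m),M^{-4}\big).\]
By induction, $q(m_k)\ge\min(2^kq(m_0),M^{-4})$.

It remains to bound $q(m_0)$. The event $\mc{O}(o,m_0)$ occurs if the rightward arrows along the axis of the horizontal bar are open, and the arrows from $(1,j)$ to $(0,j)$ are closed for $|j|\le2m_0$. Exactly one edge appears in both requirements, and it satisfies them with probability $p-\rho$. Hence $q(m_0)\ge\kappa4^{-8m_0}$, and we may take $c_0=M^{-4}$.
\end{proof}

\section{The communicating clusters $\mc{M}_x$ in two dimensions}
\label{sec:M}
Both of our bounds on $\pi(n)$ gain a constant factor at each scale. They use the same arrangement of wires, which forces all traffic between $o$ and $\partial\Lambda_n$ through a single gate. See Figure \ref{fig:gate}.

Let $n\ge21m$. Let $a,b,s$ be positive integers with $m\le a,b\le2m$, $s\le m$, and $s$ divisible by $10$. Put $w=s/10$ and $z=(0,10m)$, and define
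\[R^h=z+[-a-s,a+s]\times[-b,b],\qquad R^v=z+[-a,a]\times[-b-s,b+s].\]
The gate is $Q=R^h\cap R^v$. Define three skeletons.
\begin{itemize}
\item $\Gamma_1$ consists of the left side of $R^h$, the square $\partial\Lambda_{2m}$, and the polygonal line through $(-a-s,10m)$, $(-5m,10m)$, $(-5m,0)$, $(-2m,0)$.
\item $\Gamma_2$ consists of the right side of $R^h$, the square $\partial\Lambda_{20m}$, and the segment from $(a+s,10m)$ to $(20m,10m)$.
\item $\Gamma_3$ consists of the top and bottom sides of $R^v$, and the polygonal line through $(0,10m+b+s)$, $(0,15m)$, $(-10m,15m)$, $(-10m,-5m)$, $(5m,-5m)$, $(5m,5m)$, $(0,5m)$, $(0,10m-b-s)$.
\end{itemize}

\begin{figure}
\begin{center}
\begin{tikzpicture}[scale=.18]
\fill[gray!30] (-2,9) rectangle (2,11);
\fill[gray!30] (-1,8) rectangle (1,12);
\draw[very thick] (-2,9)--(-2,11) (-2,10)--(-5,10)--(-5,0)--(-2,0);
\draw[very thick] (-2,-2) rectangle (2,2);
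\draw[very thick] (2,9)--(2,11) (2,10)--(20,10);
\draw[very thick] (-20,-20) rectangle (20,20);
\draw[very thick,densely dashed] (-1,12)--(1,12) (-1,8)--(1,8)
 (0,12)--(0,15)--(-10,15)--(-10,-5)--(5,-5)--(5,5)--(0,5)--(0,8);
\node at (0,0) {$o$};
\node at (-7,5) {$\Gamma_1$};
\node at (11,12) {$\Gamma_2$};
\node at (-2,-7.5) {$\Gamma_3$};
\end{tikzpicture}
\end{center}
\caption{The three skeletons. The shaded region is $R^h\cup R^v$.}
\label{fig:gate}
\end{figure}

Let $W^+$ be the increasing event that $\Gamma_1$ and $\Gamma_2$ carry open wires. Let $W^-$ be the decreasing event that $\Gamma_3$ carries a blocking wire. Write $\Out^*=\{\partial\Lambda_{19m}\to\partial\Lambda_n\}$ and $\In^*=\{\partial\Lambda_n\to\partial\Lambda_{19m}\}$. A wire stays within distance $s/5$ of its skeleton, so we have the following separation of edges.
\begin{itemize}
\item[(S)] The events $W^+$, $\Out_{3m}$, $\In_{3m}$, $\Out^*$, $\In^*$ are determined by a set of edges $E_1$ disjoint from $R^v$. The event $W^-$ is determined by a set $E_2$ disjoint from $R^h$ and from $E_1$. In particular, none of these events depends on $Q$.
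\end{itemize}

\begin{LEM}
\label{lem:gate}
Suppose that $W^+\cap W^-$ occurs.
\begin{enumerate}
\item If $\Out_{3m}\cap\Out^*$ occurs and $R^h$ has an open crossing from left to right, then $\Out_n$ occurs.
\item If $\Out_n$ occurs, then $R^v$ has an open crossing from left to right.
\end{enumerate}
Both statements remain true with $\In$ in place of $\Out$, and ``right to left'' in place of ``left to right''.
\end{LEM}
\begin{proof}
(a) By Lemma \ref{lem:wire}(a), a path from $o$ to $\partial\Lambda_{3m}$ meets the wire on $\Gamma_1$. The crossing meets that wire, and later meets the wire on $\Gamma_2$. A path from $\partial\Lambda_{19m}$ to $\partial\Lambda_n$ also meets the wire on $\Gamma_2$. Now apply Lemma \ref{lem:wire}(b). The argument for $\In$ is the same.

(b) If there is no such crossing, then $R^v$ has a blocking crossing from bottom to top. It meets the loop around the bottom side, and later the loop around the top side. Follow it from the first of these points to the second, and return along the wire on $\Gamma_3$. This gives a closed blocking path $\gamma$ inside $\Lambda_{16m}$.

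The first part of $\gamma$ lies within half a unit of $R^v$, and the second lies in the $2w$-neighbourhood of $\Gamma_3$. Both regions are simply connected and avoid $o$. So, in the plane punctured at $o$, $\gamma$ is homotopic to the polygonal line of $\Gamma_3$ closed by an upward segment through $z$. Its winding number is therefore $1$ about $o$, and $0$ about points of $\partial\Lambda_n$. By Lemma \ref{lem:dual}(b), $\Out_n$ fails.

If $R^v$ has no open crossing from right to left, the blocking crossing runs downwards. The winding number about $o$ is then $-1$, and $\In_n$ fails.
\end{proof}

We can now show that a round trip is polynomially less likely than a one-way trip.

\begin{THM}
\label{thm:upper}
There is an absolute constant $\eps>0$ such that, for each $\kappa>0$ and some $C=C(\kappa)$,
\[\pi(n)\le Cn^{-\eps}\pi_+(n)\qquad\text{whenever } p\in[\tfrac14,\tfrac34],\quad\rho\le p-\kappa,\quad 1\le n\le L(p).\]
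\end{THM}
\begin{proof}
By Corollary \ref{cor:monotone} we may replace $\rho$ by $\max(\rho,p^2)$, and $\kappa$ by $\min(\kappa,\frac3{16})$. For a set of edges $K$, let $\nu^K$ be the law with parameter $\rho$ on $K$ and with all other edges tied. It is associated. By Lemma \ref{lem:compare}(b),
\[F(K)=\nu^K(\Out_n\cap\In_n)\]
decreases from $\pi_+(n)$ to $\pi(n)$ as $K$ increases.

Let $m=m_k$ be as in Proposition \ref{prp:oneway}, with $k\ge k_0$ and $21m\le n$. Take $a=b=s=m$, so that $R^h\cup R^v=X(z,m)$. Write $P_0=\nu^{\Lambda_m}$ and $P_1=\nu^{\Lambda_m\cup Q}$, and let
\[N=W^+\cap W^-\cap\Out_{3m}\cap\In_{3m}\cap\Out^*.\]
By (S), $N$ does not depend on $Q$, and $W^-$ is independent of the other four events. Those four are increasing, and the last three are implied by $\Out_n\cap\In_n$. So Lemma \ref{lem:wire}(c) gives
\begin{equation}
\label{Nupper}
P_0(N)=P_1(N)\ge cF(\Lambda_m).
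\end{equation}

We claim that under $P_0$, on the event $N$, $\Out_n$ implies $\In_n$. Indeed, after its last visit to $\Lambda_m$ an open path from $o$ to $\partial\Lambda_n$ uses only tied edges. This part of the path can be reversed, and it meets the wire on $\Gamma_1$. From that wire we can reach $o$, since $\In_{3m}$ occurs.

Now apply Lemma \ref{lem:compare} conditionally on the edges outside $Q$. Together with the claim, it gives
\begin{align*}
P_0(\Out_n\cap\In_n\cap N^c)&\ge P_1(\Out_n\cap\In_n\cap N^c),\\
P_0(\Out_n\cap\In_n\cap N)&=P_0(\Out_n\cap N)=P_1(\Out_n\cap N).
\end{align*}
Therefore
\[F(\Lambda_m)-F(\Lambda_m\cup Q)\ge P_1(N\cap\Out_n\cap\In_n^c)\ge P_1\big(N\cap\mc{O}(z,m)\big)\ge P_1(N)P_1(\mc{O}(z,m)).\]
The second inequality is Lemma \ref{lem:gate}, and the third follows from (S) and Lemma \ref{lem:FKG}.

Given the edges of $Q$, the two conditions that define $\mc{O}(z,m)$ are independent. By Lemma \ref{lem:compare}(a), their conditional probabilities are the same under $P_1$ as under $\nu$. Hence $P_1(\mc{O}(z,m))=q(m)\ge c_0$. Since $Q\subset\Lambda_{m_{k+1}}$, \eqref{Nupper} now gives
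\[F(\Lambda_{m_{k+1}})\le(1-cc_0)F(\Lambda_{m_k}).\]
This holds for at least $\log_Mn-C(\kappa)$ values of $k$, and $c$, $c_0$, $M$ are absolute constants.
\end{proof}

In the other direction we must show that $\Out_n$ and $\In_n$ help each other at every scale. The reason they do is that the outward and inward paths may both have to pass through the gate in the {\em same} direction.

\begin{THM}
\label{thm:lower}
There are absolute constants $c,\eps>0$ such that
\[\pi(n)\ge c\,n^{\eps}\pi_+(n)^2\qquad\text{whenever } p\in[\tfrac14,\tfrac34],\quad\rho\ge p^2,\quad 1\le n\le L(p).\]
\end{THM}
\begin{proof}
By Corollary \ref{cor:monotone} we may take $\rho=p^2$. For a set of edges $K$, let $P^K$ be the pair law under which $\omega$ and $\omega'$ each have independent arrows, agree on $K$, and are independent elsewhere. This is a product measure on its distinct bits, so Harris' inequality applies. By Lemma \ref{lem:compare}(b),
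\[F(K)=P^K(T),\qquad\text{where } T=\{\omega\in\Out_n,\ \omega'\in\In_n\},\]
increases from $\pi_+(n)^2$ to $\pi(n)$ as $K$ increases.

We first choose the shape of the gate. Let $J$ be a large integer, let $m$ be a multiple of $10J$ with $21m\le n$, and let $s=m/J$. For $0\le j\le J$, let $h_j$ be the probability of an open crossing from left to right of
\[[-m-js,\,m+js]\times[-2m+js,\,2m-js].\]
By (P1), $1-c_1\ge h_0\ge\dots\ge h_J\ge c_1$ for some $c_1>0$ that does not depend on $J$. Fix $J$ so that $4/J\le c_1(1-c_1)$. Choose $j<J$ with $h_j-h_{j+1}\le1/J$, and put $a=m+js$ and $b=2m-(j+1)s$. Then $R^v$ is crossed from left to right with probability $h_j$, and $R^h$ with probability $h_{j+1}$.

Write $P_0=P^{\Lambda_m}$ and $P_1=P^{\Lambda_m\cup Q}$. Let $\bar W^\pm$ be defined like $W^\pm$, but with the skeletons reflected in the vertical axis. This reflection preserves $R^h$ and $R^v$. Let $N=N^+\cap N^-$, where
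\begin{align*}
N^+&=\{\omega\in W^+\cap\Out_{3m}\cap\Out^*,\ \ \omega'\in\bar W^+\cap\In_{3m}\cap\In^*\},\\
N^-&=\{\omega\in W^-,\ \ \omega'\in\bar W^-\}.
\end{align*}
By (S), the events $N^+$ and $N^-$ depend on disjoint sets of bits, none of them in $Q$. As in \eqref{Nupper}, $P_0(N)=P_1(N)\ge cF(\Lambda_m)$.

Let $H$ be the event that both $\omega$ and $\omega'$ have open crossings of $R^h$ from left to right. Let $V$ be the same event for $R^v$. Apply Lemma \ref{lem:gate} to $\omega$, and its mirror image to $\omega'$. This gives
\[H\cap N\subset T\cap N\subset V\cap N.\]
The event $H$ is increasing and shares no bits with $N^-$. So $P_1(T\cap N)\ge P_1(H)P_1(N)$ by Harris' inequality. The event $V$ is increasing and shares no bits with $N^+$, while $N^-$ is decreasing. So $P_0(T\cap N)\le P_0(V)P_0(N)$.

Under $P_0$ the two environments are independent on $R^v$, so $P_0(V)=h_j^2$. Under $P_1$ they agree on $Q$. Each of the two crossings in $H$ then implies one and the same event, namely that $Q$ is crossed from left to right. That event has probability at most $h_j$, so
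\[P_1(H)\ge2h_{j+1}-h_j\ge h_j-2/J.\]
Finally, $P_1(T\cap N^c)\ge P_0(T\cap N^c)$ by Lemma \ref{lem:compare}(b), applied conditionally on the edges outside $Q$. Combining these bounds,
\[F(\Lambda_m\cup Q)-F(\Lambda_m)\ge\big(h_j(1-h_j)-2/J\big)P_0(N)\ge c'F(\Lambda_m).\]
Hence $F(\Lambda_{100m})\ge(1+c')F(\Lambda_m)$. Apply this for each $m=10J\cdot100^k$ with $21m\le n$.
\end{proof}

The statements announced in the introduction follow.

\begin{COR}
\label{cor:exponents}
There is an absolute constant $\eps>0$ such that the following hold on $\Z^2$, for $p$ close enough to $\frac12$. The upper bounds hold for $\rho\le p-\kappa$, with $C=C(\kappa)$, and the lower bounds hold for $\rho\ge p^2$.
\begin{enumerate}
\item If $p>\frac12$ then $c\,\theta_+^{2-\eps}\le\theta\le C\theta_+^{1+\eps}$.
\item If $p=\frac12$ then $c\,\tau_+(x)^{2-\eps}\le\tau(x)\le C\tau_+(x)^{1+\eps}$ for all $x$.
\item If $p<\frac12$ then $\chi\le C\chi_+^{1-\eps}$.
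\end{enumerate}
\end{COR}
\begin{proof}
Let $\eps\le1$ be valid for both theorems. We prove the corollary with $\eps/2$. We may assume that $L$ is large.

(a) By (P3), $\pi_+(L)\asymp\theta_+$ and $L\ge c/\theta_+$. By the two theorems, it suffices to show that $\theta\le\pi(L)$, and that $\theta\ge c\,\pi(L)$ when $\rho\ge p^2$. The first bound is clear.

For the second, let $w_k=2^k\lfloor L/20\rfloor$. Let $I_k$ be the segment of length $20w_k$ centred at $o$, horizontal for even $k$ and vertical for odd $k$. By (P3) and the construction in Lemma \ref{lem:wire}(c), an open $w_k$-loop around $I_k$ exists with probability at least $\max(c,1-Ce^{-c2^k})$. By association, all these loops exist with probability bounded below. Consecutive loops meet, as in Lemma \ref{lem:wire}(b), so all their vertices communicate. The first loop surrounds $o$ and lies inside $\Lambda_L$. If $\Out_L\cap\In_L$ also occurs, then $\mc{M}_o$ is infinite. A further use of association gives $\theta\ge c\,\pi(L)$.

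(b) We prove an upper bound that holds for all $p$ near $\frac12$. Suppose that $\|x\|\ge5$, let $n=\min(\lfloor L/2\rfloor,\lfloor\|x\|/5\rfloor)$, and let $E=\{\Lambda_n\to x+\Lambda_n\}$. The event $E$ does not depend on the edges of the two boxes, so $\tau(x)\le\pi(n)^2\nu(E)$. In bond percolation, $o$ is joined to $x$ if $E$ occurs and each of the two points has an open arm to distance $2n$, and an open circuit around it between distances $n$ and $2n$. Hence $\tau_+(x)\ge c\,\pi_+(n)^2\nu(E)$, by (P1), (P3) and Harris' inequality. Theorem \ref{thm:upper} now gives
\begin{equation}
\label{twopoint}
\tau(x)\le C\min(L,\|x\|)^{-2\eps}\tau_+(x)\qquad(x\ne o).
\end{equation}
At $p=\frac12$ we have $\tau_+(x)\ge c\|x\|^{-2}$, and the upper bound follows.

For the lower bound, let $n=\|x\|\ge1$. We have $o\lra x$ if $\Out_{5n}\cap\In_{5n}$ and its translate by $x$ both occur, and an open cycle surrounds $o$ between distances $2n$ and $3n$. So association, Theorem \ref{thm:lower} and (P3) give
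\[\tau(x)\ge c\,\pi(5n)^2\ge c\,n^{2\eps}\tau_+(x)^2\ge c\,\tau_+(x)^{2-\eps}.\]

(c) Let $r=\min(L,\chi_+^{1/4})$, which is at least $c\chi_+^{1/4}$ by (P3). Summing \eqref{twopoint} over $\|x\|>r$ gives $\chi\le Cr^2+Cr^{-2\eps}\chi_+\le C\chi_+^{1-\eps/2}$.
\end{proof}

\section{The communicating clusters on nonamenable graphs}
\label{sec:nonamenable}
Let $G$ now be an infinite transitive graph of degree $\Delta$, with bond percolation threshold $p_c$. Let $p_{\rm sc}$ be the threshold for $\theta>0$ in Example \ref{exa:indep}. Liu, Rolla and Shi \cite{LRS} conjecture that $p_c<p_{\rm sc}$ whenever $G$ is nonamenable. They prove it when the open triangle diagram is less than $1$ at $p_c$ and is finite slightly above $p_c$. This covers sufficiently spread-out graphs. Corollary \ref{cor:monotone} allows us to do without a small diagram, because the density of one-way edges can serve as the small parameter.

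Let $T_p(x,y)$ be the probability that $x$ and $y$ are connected in bond percolation. Let $p_{2\to2}$ be the supremum of those $p$ for which $T_p$ is a bounded operator on $\ell^2$. Hutchcroft \cite{H19,H20b} conjectures that $p_c<p_{2\to2}$ for all nonamenable transitive graphs. He has proved this for those that are Gromov hyperbolic, and for those with a transitive nonunimodular group of automorphisms \cite{H19,H20a}. The inequality $p_c<p_{2\to2}$ implies the triangle condition, and with it the mean-field bound
\begin{equation}
\label{meanfield}
\chi_+(p_c-t)\le C/t\qquad(0<t<p_c);
\end{equation}
see \cite{AN,H19,H20b}.

\begin{THM}
\label{thm:nonamenable}
Suppose that $p_c<p_{2\to2}$. For each $\kappa>0$ there is a $t>0$ such that $\chi<\infty$ whenever $p\le p_c+t$ and $\rho\le p-\kappa$. In particular, $p_c<p_{\rm sc}$.
\end{THM}
\begin{proof}
Take $t\le\kappa/2$ small. Since $\chi\le\chi_+$, we may assume that $p\ge p_c-t$. The proof of Corollary \ref{cor:monotone} applies to $\chi$ on any graph, so we may increase $\rho$ to $p^-=p_c-t$.

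The edges that are open both ways now form a bond percolation $\zeta^-$ with parameter $p^-$. The edges that are open at least one way form a bond percolation $\zeta^+$ with parameter $p^+=2p-p^-\le p_c+3t$. We may write $\zeta^+=\zeta^-\cup\xi$, where $\xi$ is an independent bond percolation with parameter $r\le4t/(1-p_c)$.

Suppose that $x\lra y$, and fix a finite subgraph of $\zeta^+$ that contains open paths both ways between $x$ and $y$. An edge whose removal separates $x$ from $y$ in this subgraph must be crossed in both directions, so it belongs to $\zeta^-$. Removing all such edges leaves a chain of components leading from $x$ to $y$. In each component, the entry and exit points either coincide or are joined by two edge-disjoint paths, by Menger's theorem.

Call a component {\em essential} if its entry and exit points are not joined within it by a path of $\zeta^-$. In an essential component, each of the two paths contains an edge of $\xi$. Before, between and after the essential components, the chain can be followed using $\zeta^-$ alone. All of these paths are edge-disjoint. Let $A$ be the adjacency matrix of $G$. The BK inequality \cite{G99}, applied to the independent bits of $(\zeta^-,\xi)$, gives
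\[\nu(x\lra y)\le\sum_{j\ge0}\big((T_{p^-}K)^jT_{p^-}\big)(x,y),\qquad K(u,v)=\big[r\,(T_{p^+}AT_{p^+})(u,v)\big]^2.\]
Here $j$ is the number of essential components.

The row sums of $T_{p^-}$ are at most $C/t$, by \eqref{meanfield}. Those of $K$ are at most $r^2\Delta^2\|T_{p^+}\|_{2\to2}^4$. Since $p_c<p_{2\to2}$, this is at most $C't^2$ for small $t$. Therefore
\[\chi\le\frac Ct\sum_{j\ge0}(CC't)^j,\]
which is finite for small $t$. The last assertion follows because $p-p^2$ is bounded away from $0$ near $p_c$.
\end{proof}

\section{Model summary}
Table \ref{tab:summary} collects the bounds on $\pi(n)$ for $\Z^2$ at $p=\frac12$. Constant factors are omitted.

\begin{table}[h]
\begin{center}
\begin{tabular}{l|c|c|c}
Model & Lower bound & Upper bound & Notes\\
\hline
$\rho=\frac12$ (Example \ref{exa:tied}) & $\pi_+(n)$ & $\pi_+(n)$ & \\
$\frac14\le\rho<\frac12$ (includes Example \ref{exa:indep}) & $n^{\eps}\pi_+(n)^2$ & $n^{-\eps}\pi_+(n)$ & {\sl i, ii}\\
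$0\le\rho<\frac14$ (includes Example \ref{exa:orient}) & {\sl see (iii)} & $n^{-\eps}\pi_+(n)$ & {\sl ii}\\
\hline
\end{tabular}
\end{center}
\caption{The probability of open paths both to and from distance $n$.}
\label{tab:summary}
\end{table}

\noindent{\bf Notes to Table \ref{tab:summary}}
\begin{enumerate}
\item[(i)] If $\pi_+(n)=n^{-\alpha_++o(1)}$ and $\pi(n)=n^{-\alpha+o(1)}$, then $\alpha_+<\alpha<2\alpha_+$. With the usual value $\alpha_+=\frac5{48}$, the fractal dimension $2-\alpha$ lies strictly between $\frac{43}{24}$ and $\frac{91}{48}$.
\item[(ii)] Our bounds do not assume that exponents exist. We have not computed $\alpha$, or shown that it is the same for all $\rho<\frac12$, as the simulations suggest.
\item[(iii)] Opposite arrows are negatively correlated here, and the proof of Theorem \ref{thm:lower} does not apply.
\end{enumerate}

\end{document}
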